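# Optimality of the Interleaving Distance for Data in a Fixed Normed Space

Claude

*Autonomous unpublished manuscript*

## Abstract

Lesnick showed that, over a prime field, the interleaving distance $d_I$ is the largest pseudometric on multidimensional persistence modules that is stable for all $\mathbb R^n$-valued functions on all topological spaces. He asked whether it remains the largest when stability is required only for offset, Čech or Rips multifiltrations. We study this question with the data confined to a single space, and present three results.

First, for sublevelset-offset bifiltrations in $(\mathbb R^m,\ell^p)$ and homological degree $0\le i\le m-1$, the distance $d_I$ is optimal if and only if $2\le i\le m-2$, or $i=1\le m-2$ and $p\in\{1,\infty\}$. The same holds for any larger number of parameters, apart from two pairs $(m,i)$ that we do not fully settle.

Second, for $p=\infty$ finite point clouds suffice. Consequently $d_I$ is optimal for sublevelset-Rips and sublevelset-Čech multifiltrations in every positive degree.

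Third, for sublevelset filtrations, the class of all spaces can be replaced by the single cube $[0,1]^{i+3}$.

## 1. Introduction

### 1.1 Context and Motivation

Let $k$ be a prime field and $i\ge1$. For a function $f$ from a topological space to $\mathbb R^n$, write $H_i(f)$ for its sublevelset persistent homology over $k$. Lesnick's optimality theorem [L12, Chapter 2], [L15] concerns pseudometrics $d$ on persistence modules such that
$$d(H_i(f),H_i(g))\le\|f-g\|_\infty$$
for all functions $f,g$ on a common space. It says that $d_I$ is the largest of them.

This hypothesis ranges over all topological spaces. The filtrations in the inference theorems of [L12, Chapter 4] are much more special: they are built from a subset of $\mathbb R^m$, a function on it, and an $\ell^p$ metric. A pseudometric could be stable for all such filtrations and still exceed $d_I$. The third question at the end of [L12, Chapter 2] asks whether $d_I$ is optimal relative to offset, Čech and Rips filtrations, and singles out the Rips case.

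### 1.2 Results

Fix $n\ge1$ and a finite-dimensional normed space $Y$. A **data set** is a nonempty bounded set $X\subset Y$ with a bounded function $f:X\to\mathbb R^n$. We identify it with its graph $P\subset Y\times\mathbb R^n$. Its **sublevelset-offset filtration** is
$$O(P)_{(a,b)}=\{y\in Y:\operatorname{dist}(y,\{f\le a\})\le b\},\qquad (a,b)\in\mathbb R^n\times\mathbb R,$$
and we put $L_i(P)=H_i(O(P))$. Let $d_H$ be the Hausdorff distance in $Y\times\mathbb R^n$ for the norm $\max(\|y\|,\|a\|_\infty)$. This is the metric $d^{SO}$ of [L12].

A pseudometric $d$ on the isomorphism classes of the modules $L_i(P)$ is **stable** if
$$d(L_i(P),L_i(Q))\le d_H(P,Q)$$
for all data sets $P,Q$. The distance $d_I$ is stable. We call it **optimal** if $d\le d_I$ for every stable $d$. Optimality for finite data sets is defined by allowing only finite $P,Q$ throughout.

Every pseudometric satisfying Lesnick's hypothesis is at most $d_I$, so it is stable in this sense. Thus optimality here gives his conclusion, for the modules that arise, from a weaker hypothesis.

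**Theorem 1.1.** *Let $k$ be a prime field, $p\in[1,\infty]$ and $0\le i\le m-1$. If $n\ge2$, assume that $(m,i)$ is neither $(3,1)$ nor $(4,2)$. Then $d_I$ is optimal in degree $i$ for data sets in $(\mathbb R^m,\ell^p)$ if and only if*
$$2\le i\le m-2,\qquad\text{or}\qquad i=1\le m-2\ \text{ and }\ p\in\{1,\infty\}.$$

For bifiltrations ($n=1$), the setting of the inference theorems, there are no exceptions. For example, $d_I$ is optimal in none of the degrees $0,1,2$ in Euclidean $\mathbb R^3$, but it is optimal in degree $1$ in $(\mathbb R^3,\ell^\infty)$.

**Theorem 1.2.** *For $p=\infty$, Theorem 1.1 also holds for finite data sets. For every $p$, whenever optimality fails in Theorem 1.1, it fails for finite data sets.*

**Corollary 1.3.** *Over a prime field, $d_I$ is optimal in degree $i$ for sublevelset-Rips filtrations of finite metric spaces if and only if $i\ge1$. The same holds for sublevelset-Čech filtrations of finite subsets of proper metric spaces.*

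The metrics used in the corollary are those of [L12], recalled in Section 2.2. Our last result stays in the original setting.

**Theorem 1.4.** *Let $k$ be a prime field, $i\ge1$ and $m\ge i+3$. Let $d$ be a pseudometric on the isomorphism classes of the modules $H_i(f)$, for continuous $f:[0,1]^m\to\mathbb R^n$. If $d(H_i(f),H_i(g))\le\|f-g\|_\infty$ for all such $f,g$, then $d\le d_I$.*

Sections 3–6 prove the positive statements. We break an interleaving into changes of coordinates on finite grids, and realize each grid module by cubical complexes of small dimension. We then encode the scale at which a cell appears as the width of a gap cut through it. Section 7 proves the negative statements by finding pairs of modules with no realizable module between them.

### 1.3 A Note on Prior Work

The closest earlier result is Lesnick's theorem, and we use his characterization of interleavings. An optimality theorem for one parameter and degree zero is due to d'Amico, Frosini and Landi [DFL]. Blumberg and Lesnick [BlL] proved an analogue for filtered spaces.

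Realizations of modules by filtered complexes appear in [CZ, HOST], and Rips realizations of certain indecomposable modules appear in [BE]. Lemma 4.2 is a filtered relative of Stallings' theorem on embedding complexes up to homotopy; see [DR]. Interpolating the grades of a presentation and subdividing where they cross is a known device [BjL, V]. The matrix in Section 7.3 comes from work of Bjerkevik, Botnan and Kerber on constrained invertibility [BB, BBK]. The constraint used there is Alexander dual to the familiar constraint on $H_0$ studied in [BBP].

## 2. Preliminaries

### 2.1 Modules and Interleavings

Throughout, $k$ is a prime field. A $\nu$-parameter **module** is a functor from $\mathbb R^\nu$ to $k$-vector spaces. We write $c+\epsilon$ for $c+(\epsilon,\dots,\epsilon)$. An $\epsilon$-interleaving of $L$ and $M$ consists of natural maps $L_c\to M_{c+\epsilon}$ and $M_c\to L_{c+\epsilon}$ whose two composites are transition maps. The distance $d_I$ is the infimum of such $\epsilon$.

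**Theorem 2.1** ([L12, Chapter 2], [L15, §4])**.** *Two $\epsilon$-interleaved finitely presented modules have finite presentations with the same coefficient matrix, in which corresponding generators, and corresponding relations, have grades at $\ell^\infty$-distance at most $\epsilon$.*

Except in Section 6.3, $\nu=n+1$, and we call the last coordinate $b$ the **scale**. The truncation $\tau_BL$ agrees with $L$ for $b<B$ and vanishes for $b\ge B$. A module is **admissible** if it is finitely presented and, for some $0<\beta<\beta'$, vanishes unless $\beta\le b<\beta'$.

### 2.2 Labelled Sets and Nerves

A **labelled set** is any nonempty bounded $P\subset Y\times\mathbb R^n$, so a point of $Y$ may carry several labels. We define $O(P)$ and $L_i(P)$ as before, using the points that have some label $\le a$. Inclusions of offsets give
$$d_I(L_i(P),L_i(Q))\le d_H(P,Q).$$
Every labelled set is a $d_H$-limit of its finite subsets.

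We use the functorial nerve theorem [BKRR, Theorem A]. It connects the union of finitely many closed convex subsets of $\mathbb R^m$ to their nerve by homotopy equivalences that are natural for inclusions of such families. In particular:

**(N)** If $C_j\subset C_j'$ are two finite families of closed convex sets with the same nerve, then $\bigcup C_j\hookrightarrow\bigcup C_j'$ is a homotopy equivalence.

For a finite set with a function $f$, the Rips and Čech complexes at $(a,b)$ have vertex set $\{f\le a\}$ if $b\ge0$, and are empty otherwise. A Rips simplex has diameter at most $2b$. A Čech simplex lies in a closed ball of radius $b$ in the ambient space. Čech stability refers to $d_H$. Rips stability refers to the metric $d^{SR}$: the infimum, over correspondences, of the larger of half the distortion and the greatest difference between corresponding labels.

For $i\ge1$ the resulting modules are admissible. (Properness of the ambient space ensures that each Čech simplex has a least scale.) For finite $P\subset Y\times\mathbb R^n$, the Čech module is $L_i(P)$ by the nerve theorem. In $\ell^\infty$ the Rips and Čech complexes coincide.

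### 2.3 Grids

Let $G=\{1,\dots,r\}^\nu$. A **$G$-module** is a functor from $G$ to finite-dimensional vector spaces. A **$G$-filtration** is an increasing family of spaces indexed by $G$. It is **cubical** if its members are finite subcomplexes of one cubical grid.

A **coordinate system** is a map $t:G\to\mathbb R^\nu$ that is a product of $\nu$ nondecreasing maps. The set $\{\gamma:t(\gamma)\le c\}$ is empty or has a largest element $\gamma$. For a $G$-module $V$, set $V^t_c=0$ in the first case and $V^t_c=V_\gamma$ in the second. Define $K^t$ for a $G$-filtration $K$ in the same way, so that $H_i(K^t)=H_i(K)^t$. Applying $t$ to the grades in a presentation of $V$ gives a presentation of $V^t$.

## 3. Interleavings as Changes of Coordinates

**Lemma 3.1.** *Let $M,N$ be finitely presented and $\epsilon$-interleaved. There are modules $M=M_0,\dots,M_l=N$, grid modules $V_j$, and coordinate systems $t_j,t_j'$ such that*
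$$M_{j-1}\cong V_j^{t_j},\qquad M_j\cong V_j^{t_j'},\qquad \sum_j\|t_j-t'_j\|_\infty\le\epsilon .$$
*If $M,N$ vanish unless $\beta\le b<\beta'$, all scale coordinates can be taken in $[\beta,\beta']$.*

*Proof.* Take the presentations of Theorem 2.1. Under the last hypothesis, replace the scale of every grade by the nearest point of $[\beta,\beta']$. This changes neither module and increases no difference of grades.

Move the grades linearly, over a unit time interval, from the first presentation to the second. The matrix remains a graded presentation, since the required inequalities between grades hold at both ends. Subdivide the time interval at the finitely many isolated times when two grades agree in some coordinate.

In the interior of each subinterval, the order of the grades in each coordinate is constant. Replacing coordinates by their ranks gives a presentation of a grid module $V_j$. The actual coordinates at the two endpoints give $t_j$ and $t_j'$, after repeating the last value on an axis if necessary. They differ by at most $\epsilon$ times the length of the subinterval. ∎

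## 4. Realizing Grid Modules in Low Dimensions

**Proposition 4.1.** *Let $1\le i\le m-2$, and assume $m\ge4$ or $\nu=2$. Every $G$-module is isomorphic to $H_i(K)$ for a cubical $G$-filtration $K$ in $\mathbb R^m$.*

We first treat degree one and then dualize.

### 4.1 Degree One in $\mathbb R^4$

Let $\square$ be the unit square, and $\square^0$ its vertex set.

**Lemma 4.2.** *For every $G$-module $V$ there are a subdivided square $\Omega$ and a $G$-filtration $K$ by subcomplexes of $\Omega\times\square$, all containing $\Omega\times\square^0$, with $H_1(K)\cong V$. Each cell that appears in $K$ has a least grade of appearance.*

*Proof.* We first build an abstract filtered complex $A$ with vertex set $\square^0$. Orient the sides of $\square$ cyclically. Each edge of $A$ joins the endpoints of one of these sides, which we call its *type*. Each square of $A$ has one edge of each type.

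Start with $\square$ itself at the least grade, and call its edges the *base edges*. Then $H_1(A)=H_1(A,\square)$ is generated by the edges. The relations say that base edges are zero and that the four sides of each square sum to zero.

Fix a presentation of $V$. Since $k$ is prime, after rescaling relations we may represent its coefficients by integers. For each generator add an edge at its grade.

Given edges $x,x'$ of different types, we may add a new edge $z$ of either remaining type, together with a square whose sides are $x,x',z$ and a base edge. This move does not change homology, and makes $z=-x-x'$. Taking $x'$ to be a base edge produces $-x$ in any other type. Two or three such moves produce $x$ or $-x$ in any type. Hence every integer combination of edges can be represented by one edge.

For each relation, perform these moves at its grade, using only the generators that occur in it. Then add a square whose sides are the resulting edge and three base edges. This gives $H_1(A)\cong V$.

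Choose distinct rational points $p_\sigma$ in the interior of a square $\Omega$, one for each square $\sigma$ of $A$. For each edge $x$, choose a tree $T_x\subset\Omega$ containing the points $p_\sigma$ of all squares with side $x$. We require trees of the same type to be disjoint.

Each $p_\sigma$ is required to lie on just one tree of each type, and finitely many disjoint trees and points do not separate the plane. So the trees can be chosen one after another, using axis-parallel segments with rational endpoints. Put
$$K_\gamma=(\Omega\times\square^0)\ \cup\bigcup_{x\in A_\gamma}(T_x\times\operatorname{type}(x))\ \cup\bigcup_{\sigma\in A_\gamma}(\{p_\sigma\}\times\square).$$
Collapsing the factors $\Omega$ and $T_x$ gives a natural map $K_\gamma\to A_\gamma$. These factors are contractible, so filtering by the skeleta of $\square$ shows that the map is a homology isomorphism. The last assertion is clear from the formula. ∎

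### 4.2 Degree One in $\mathbb R^3$

**Lemma 4.3.** *If $\nu=2$, every $G$-module is $H_1$ of a $G$-filtration by compact polyhedra in $\mathbb R^3$.*

*Proof.* A *bouquet* is a PL ball $Z\subset\mathbb R^3$ with finitely many disjoint thickened discs $D_w\times[-1,1]$. Each meets $Z$ only in the thickening of one boundary arc of $D_w$, and this intersection lies in $\partial Z$. Let $A_w$ be the complementary boundary arc.

Assign to $w$ an interval $[s_w,u_w)\subset\{1,\dots,r\}$. At index $b$, take the union of $Z$, the bands $A_w\times[-1,1]$ with $s_w\le b$, and the thickened discs with $u_w\le b$. The first homology of this filtration is the sum of the corresponding interval modules, with generators $[A_w]$.

Each row of $V$ is a sum of interval modules. We realize the rows by bouquets, starting with the last. Suppose one row is realized, and decompose the preceding row into intervals $[s_y,u_y)$. The generator $y$ maps to a class $\sum_wa_{wy}[A_w]$, where $a_{wy}\ne0$ implies $s_w\le s_y$ and $u_w\le u_y$. After rescaling $y$, we may represent the $a_{wy}$ by integers.

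For each $w$ and $y$, take $|a_{wy}|$ slabs $D_w\times J$, with all the intervals $J\subset[-1,1]$ disjoint. Choose a ball $Z'$ in the interior of $Z$. Inside $Z\setminus\operatorname{int}Z'$, join the slabs belonging to $y$ by a thickened ribbon following a tree, with one additional leg ending on $\partial Z'$. In dimension three these trees can be chosen disjoint. The slabs and ribbon form a thickened disc. Giving legs half-twists where needed, we arrange that its boundary traverses each copy of $A_w$ with the sign of $a_{wy}$.

These discs and $Z'$ form a new bouquet. The inequalities $s_w\le s_y$ and $u_w\le u_y$ place its filtration inside the previous one at every index. The inclusion induces the prescribed map of rows. ∎

### 4.3 Passing to Cubical Sets

**Lemma 4.4.** *Every $G$-filtration by compact polyhedra in $\mathbb R^m$ is contained in a cubical $G$-filtration, with all inclusions homotopy equivalences.*

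*Proof.* A compact polyhedron has arbitrarily small neighborhoods that are smooth compact domains and deformation retract onto it [Hir]. Choosing them from the top of $G$ downward, we may assume that the filtration consists of smooth domains.

Let $A$ be one of them. Let $Q$ be the union of the closed cubes of mesh $h$ that meet $A$. This operation is monotone in $A$, so it suffices to show that $A\hookrightarrow Q$ is a homotopy equivalence for small $h$.

Write $A=\{\phi\le0\}$, with $\phi$ smooth and proper and $0$ a regular value. Choose $\eta,\theta>0$ such that $\max_j|\partial_j\phi|>2\theta$ on $\{0\le\phi\le\eta\}$. Choose a smooth $\chi$ that vanishes on $[-2\theta,2\theta]$ and satisfies $s\chi(s)>0$ elsewhere. The forward flow of the field $(-\chi(\partial_j\phi))_j$ preserves $A$, and carries $\{\phi\le\eta\}$ into $A$ in bounded time.

Take $h$ so small that $Q\subset\{\phi\le\eta\}$ and each $\partial_j\phi$ varies by less than $\theta$ within $\ell^\infty$-distance $2h$ of any point of $Q$. Let $x$ lie in a cube $\sigma$ meeting $A$. For a short time, its trajectory changes only coordinates with $|\partial_j\phi(x)|>\theta$, each in the direction in which $\phi$ decreases. It therefore stays in the translates of $\sigma$ by one mesh step in some subset of these directions. All those translates meet $A$.

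Since $Q$ is closed, it follows that the flow preserves $Q$. Flowing for a long time gives the required homotopy inverse. ∎

*Proof of Proposition 4.1.* For $i=1$, use the preceding lemmas. For $i\ge2$, realize the dual module $V^*$, indexed by the opposite grid, as $H_1(X)$ for a filtration $X$ in $\mathbb R^{i+2}$. Alexander duality [Hat, §3.3] gives natural isomorphisms
$$H_i(\mathbb R^{i+2}\setminus X_\gamma)\cong H^1(X_\gamma)\cong V_\gamma.$$
Triangulate a large box so that every $X_\gamma$ is a full subcomplex in its interior. The simplices disjoint from $X_\gamma$ form a deformation retract of its complement. Apply Lemma 4.4 to these polyhedra, and include $\mathbb R^{i+2}$ in $\mathbb R^m$. ∎

## 5. Geometric Lifts to Offset Filtrations

We say that a $G$-module $V$ **lifts** to $Y$ in degree $i$ if the following holds. For all $0<\beta<B$, and all coordinate systems $t,t'$ with scales in $[\beta,B)$, there are data sets $P,P'$ with
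$$L_i(P)\cong\tau_BV^t,\qquad L_i(P')\cong\tau_BV^{t'},\qquad d_H(P,P')\le\|t-t'\|_\infty.$$

**Proposition 5.1.** *Suppose $Y=E'\oplus E$, where $E$ is $\mathbb R^\mu$ with the maximum norm, $\mu\ge1$, and the projection onto $E$ has norm one. Let $\Omega\subset E'$ and $\Lambda\subset E$ be boxes subdivided by cubical grids, and let $\Lambda^0$ be the vertex set of $\Lambda$. Let $K$ be a $G$-filtration by subcomplexes of $\Omega\times\Lambda$, all containing $\Omega\times\Lambda^0$.*

*Then $H_i(K)$ lifts to $Y$ in degree $i$, for every $i\ge1$. If $E'=0$ and $i\le\mu-2$, the data sets can be taken finite.*

### 5.1 Proof, Part 1: Constructing the Data

Put $R=20B$, and call the elements of $2R\mathbb Z$ *hubs*. Rescale $\Lambda$ so that it has mesh $2R$ and its vertices have hub coordinates. Rescale $\Omega$ so that disjoint cells are more than $4B$ apart. Let $\Omega^+\subset E'$ be a box containing the $2B$-neighborhood of $\Omega$.

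Write $t(\gamma)=(a_\gamma,g_\gamma)$. Let $X_\gamma$ consist of the points of $K_\gamma$ whose $E$-coordinates are all within $R-g_\gamma$ of hubs. Thus gaps of width $2g_\gamma$ are cut through the middles of the cells. Give $X_\gamma$ the label $a_\gamma$. Add the set
$$X_*=\Omega^+\times\bigl(\Lambda^0+[-(R-B),R-B]^\mu\bigr),$$
with the least label $a_*=a_{(1,\dots,1)}$, and put $g_*=B$.

These sets are finite unions of *pieces* $\sigma\times Q$, where $\sigma$ is $\Omega^+$ or a cell of $\Omega$, and $Q$ is a box in $E$. Discard the pieces coming from $\Omega\times\Lambda^0$, since they lie in $X_*$.

The remaining pieces have positive dimension, so we can choose pairwise disjoint countable dense subsets of them. With their labels, these form a data set $P$. Passing to dense subsets affects neither offsets nor Hausdorff distances, so we compute with the full pieces.

Construct $P'$ from $t'$ in the same way. Moving $E$-coordinates toward their hubs shows that corresponding pieces are within Hausdorff distance $|g_\gamma-g_\gamma'|$. Hence $d_H(P,P')\le\|t-t'\|_\infty$.

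### 5.2 Proof, Part 2: Computing the Homology

Fix $c=(a,b)$ with $a\ge a_*$ and $b\ge0$; at other grades both modules vanish. Let $W_c\subset O(P)_c$ be obtained by thickening each piece with label $\le a$ by $[-b,b]^\mu$, in the $E$-directions only.

*Step 1: if $b<B$, then $W_c\hookrightarrow O(P)_c$ is a homotopy equivalence.* Suppose the offsets of some pieces $\sigma_j\times Q_j$ have a common point. The projection onto $E'$ has norm at most $2$, so the boxes $\sigma_j$ are pairwise within $4b$. They therefore meet pairwise, and so have a common point. Projecting onto $E$ shows that the boxes $Q_j+[-b,b]^\mu$ also have a common point. Now apply (N).

*Step 2: if $b<B$, then $K^t_c\cup(\Omega^+\times\Lambda^0)\hookrightarrow W_c$ is a homotopy equivalence.* Choose $\delta>0$ smaller than $g-b$ for each $g\in\{g_\gamma,g_*\}$ with $g>b$. Let $\rho:\mathbb R\to\mathbb R$ send $[h-R+\delta,h+R-\delta]$ to $h$ for each hub $h$, and be linear in between. Apply the straight-line homotopy from the identity to $\rho$ in every $E$-coordinate. It preserves each cell of $\Omega\times\Lambda$.

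After thickening, an edge with a gap of width $2g$ becomes an interval containing the whole edge if $g\le b$. If $g>b$, it becomes two intervals about its hubs. In both cases the homotopy preserves it. So the homotopy preserves $W_c$. Its final map sends the thickening of $X_\gamma$ into $K_\gamma$ if $g_\gamma\le b$, and into $\Omega^+\times\Lambda^0$ otherwise. It also sends the thickening of $X_*$ into $\Omega^+\times\Lambda^0$. This map is the required homotopy inverse.

*Step 3: if $b\ge B$, then $O(P)_c$ is contractible.* The $B$-offset of $X_*$ contains $\Omega^+\times(\Lambda+[-R,R]^\mu)$, which contains the $B$-offset of every $X_\gamma$. Thus $O(P)_c$ is the $b$-offset of $X_*$. All pieces of $X_*$ have first factor $\Omega^+$, so Step 1 applies to them at every scale. Their union, thickened in the $E$-directions, is a box.

Adding $\Omega^+\times\Lambda^0$ to $K^t_c$ does not change $H_i$. The equivalences in Steps 1 and 2 are inclusions, so they are natural in $c$. Therefore $L_i(P)\cong\tau_BH_i(K)^t$, and likewise for $P'$.

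### 5.3 Proof, Part 3: Finite Data

Suppose $E'=0$ and $i\le\mu-2$. Replacing $K$ by its $(\mu-1)$-skeleton does not change $H_i$.

For each axis $j$, choose a finite symmetric set $T_j\subset[-(R-\beta),R-\beta]$ with consecutive gaps less than $\beta$. Require it to contain $0$, $R-B$, and $R-g$ for each scale $g$ of $t$ or $t'$. Arrange that the least positive elements $s_j$ of the $T_j$ are distinct. Take $\eta>0$ such that $3\eta$ is smaller than every gap of $2R\mathbb Z+T_j$ and every $|s_j-s_{j'}|$ with $j\ne j'$. Choose distinct $\eta_\gamma\in(0,\eta)$, and put $\eta_*=0$.

Intersect each $X_\gamma$, including $X_*$, with $\prod_j(2R\mathbb Z+T_j)$. In the resulting points, replace every coordinate equal to a hub $h$ by $h+\eta_\gamma$. Every point of $X_\gamma$ with $\gamma\ne*$ had a hub coordinate, so the new finite sets are disjoint. They form a finite data set. The Hausdorff estimate of Part 1 still holds.

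For $b\ge\beta$, thickening fills the gaps introduced by sampling. Each half-edge again becomes an interval containing its hub, with the same outer endpoint as before. Step 2 therefore applies for $\beta\le b<B$. For $b\ge B$, the offset is again a box. It remains to show that $H_i$ vanishes for $0\le b<\beta$.

If $b<\eta$, group together the points that came from the same unperturbed point. Different groups have disjoint offsets. Each group is collinear, so its offset has contractible components.

Suppose $\eta\le b<\beta$, and let $j$ satisfy $|2b-s_j|>\eta$. Consider the $b$-offset in $\mathbb R$ of all $j$-th coordinates in use. In each component, choose as *center* the point of $2R\mathbb Z+T_j$ nearest to a hub.

The offset of a sampled half-edge, or of a perturbed hub, meets such a component either in the empty set or in an interval containing its center. Away from hubs, this holds because half-edges are initial segments of the sample. At a hub $h$, all the intervals $[h+\eta_\gamma-b,h+\eta_\gamma+b]$ contain $h$. Moreover, either all of them or none of them meet the offsets of $h\pm s_j$.

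Consequently, contracting these components to their centers in coordinate $j$ preserves the whole offset. The inequality $|2b-s_j|>\eta$ fails for at most one $j$. So the offset deformation retracts onto a subset of finitely many parallel lines, and $H_i=0$. ∎

### 5.4 Two Consequences of the Construction

**Corollary 5.2.** *Let $Y$ be any $m$-dimensional normed space and $i\ge1$. If $K'$ is a cubical $G$-filtration in $\mathbb R^{m-1}$, then $\widetilde H_{i-1}(K')$ lifts to $Y$ in degree $i$. Here $\widetilde H_0(\emptyset)=0$.*

*Proof.* By the Hahn–Banach theorem, any line $E\subset Y$ is the image of a projection of norm one. Identify its kernel with $\mathbb R^{m-1}$, and choose a box $\Omega$ containing $K'$. Apply Proposition 5.1 to
$$K=(K'\times[0,1])\cup(\Omega\times\{0,1\}).$$
The Mayer–Vietoris sequence gives $H_i(K)\cong\widetilde H_{i-1}(K')$. ∎

**Proposition 5.3.** *If $K$ is a cubical $G$-filtration in $\mathbb R^3$, then $H_1(K)$ lifts to $(\mathbb R^3,\ell^1)$ in degree one.*

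*Proof.* In the coordinates $y_j=2x_j-(x_1+x_2+x_3)$, the $\ell^1$ norm is
$$\|y\|=\max(|y_1|,|y_2|,|y_3|,|y_1+y_2+y_3|).$$
Thus, for any ordering of the coordinates,
$$|\delta_1|,|\delta_2|\le b\quad\Longrightarrow\quad\bigl\|\bigl(\delta_1,\delta_2,-\tfrac12(\delta_1+\delta_2)\bigr)\bigr\|\le b.\tag{1}$$

Replace $K$ by its $2$-skeleton, and perform Part 1 in these coordinates with $E'=0$. Enlarge the pieces of each $X_\gamma$, $\gamma\ne*$, as follows. Unite each factor with $[h-B,h+B]$, where $h$ is its hub. For a piece coming from a square, enlarge the transverse factor further to $[h-B-g_\gamma,h+B+g_\gamma]$.

Suppose $g_\gamma$ increases by $\Delta$. For a square piece, (1) moves each old point into the new piece by at most $\Delta$. Each new point moves into the old piece by a change of at most $\Delta$ in its transverse coordinate. Only one factor of an edge piece changes. Hence the Hausdorff estimate holds.

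Let $b<B$, and suppose the thickenings of several pieces by $[-b,b]^3$ meet at $y$. If they all belong to $X_*$, there is only one of them. Otherwise some $y_j$ is within $3B$ of a hub $h$, and all their $j$-th factors contain $[h-B,h+B]$. After we replace $y_j$ by $h$, (1) shows that $y$ lies in all their $\ell^1$-offsets. By (N), the offset is homotopy equivalent to the cubical thickening, to which Step 2 applies.

By (1), the $B$-offset of $X_*$ also contains the $B$-offsets of all the other pieces. It remains to show that the $b$-offset of $X_*$ has trivial $H_1$ for $b\ge B$.

Write $Q_v$, for $v\in\Lambda^0$, for the cubes of $X_*$, and consider the nerve of their offsets. By (1), the vertices of every lattice square span a simplex. So it suffices to show that each edge $vv'$ of the nerve is homotopic to a lattice path. We induct on the lattice distance from $v$ to $v'$.

Suppose $v,v'$ differ by at least two steps in some coordinate. Take a segment of length at most $2b$ from $Q_v$ to $Q_{v'}$. It contains a point $z$ for which that coordinate is an intermediate hub. This point is at least $R$ from both ends. It is within $3B$ of a cube $Q_{v''}$, where $v''$ lies coordinatewise between $v$ and $v'$ and differs from both. The midpoint of the segment lies in all three offsets, so induction applies.

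The only other case needing attention is a body diagonal of a lattice cube. Relative to the center of that cube, the eight sets $Q_v$ have corners $(\pm B,\pm B,\pm B)$. The six corners with mixed signs have norm $B$. The corresponding vertices therefore span a simplex containing a lattice hexagon, which handles three of the diagonals. The fourth diagonal appears only when $b\ge3B$, and then all eight vertices span a simplex. ∎

## 6. Optimality of the Interleaving Distance

### 6.1 The Positive Parts of Theorems 1.1 and 1.2

In each asserted case, every $G$-module lifts:

- For $2\le i\le m-2$, apply Proposition 4.1 in dimension $m-1$ and degree $i-1$, followed by Corollary 5.2. This misses only $(m,i)=(4,2)$ with $n\ge2$.
- For $p=\infty$ and $1\le i\le m-2$, apply Proposition 4.1, add all vertices of a surrounding box, and use Proposition 5.1 with $E'=0$. The data are finite. This misses only $(m,i)=(3,1)$ with $n\ge2$.
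- For $p=1$, $i=1$ and $m\ge4$, the plane of the first two coordinates is isometric to $(\mathbb R^2,\ell^\infty)$, and the coordinate projection has norm one. Use Lemma 4.2 and Proposition 5.1. If $m>4$, first enlarge $\Omega\times\square^0$ by replacing $\Omega$ with an $(m-2)$-dimensional box.
- For $p=1$, $i=1$, $m=3$ and $n=1$, use Propositions 4.1 and 5.3.

Let $d$ be stable, and let $M,N$ be modules of data sets. Both $d$ and $d_I$ change arbitrarily little when the data are replaced by sufficiently dense finite subsets. We may therefore assume that $M,N$ are admissible, with common bounds $\beta,\beta'$.

For $\epsilon>d_I(M,N)$, take the chain of Lemma 3.1, and choose $B>\beta'$. Lifting each step gives
$$d(M,N)\le\sum_jd(\tau_BM_{j-1},\tau_BM_j)\le\sum_j\|t_j-t_j'\|_\infty\le\epsilon.$$
Hence $d\le d_I$. ∎

### 6.2 The Positive Part of Corollary 1.3

Rips and Čech modules in degree $i\ge1$ are admissible. The preceding argument joins any two of them by a chain lifted to finite data in $(\mathbb R^{i+3},\ell^\infty)$. For these data the Rips, Čech and offset modules agree, and $d^{SR}\le d_H$. The same estimate therefore holds for any Rips-stable or Čech-stable pseudometric. ∎

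### 6.3 Proof of Theorem 1.4

Here $\nu=n$. Subdivide $[0,1]^m$ into cubes, and assign grades to the cells, monotonically under inclusion. Define a function by giving each barycenter the grade of its cell and extending linearly over the barycentric subdivision.

The sublevelset at $c$ deformation retracts onto the subcomplex of cells with grade $\le c$. Indeed, the vertices of grade $\le c$ form an initial segment of each barycentric simplex. A point of the sublevelset has positive weight on that segment, and moving all its weight there does not increase the function.

Such functions uniformly approximate every continuous function: use a fine subdivision, and grade each cell by the coordinatewise maximum on it. So it suffices to consider their modules $M,N$. These are finitely presented and vanish above some grade.

Take the chain of Lemma 3.1, and choose $c_0$ above that grade and all grades in the chain. Realize each $V_j$ by Lemma 4.2, and suspend $i-1$ times as in Corollary 5.2. This realizes $V_j$ in degree $i$ in $\mathbb R^{i+3}$, and each cell still has a least grade $\gamma$.

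Place this complex in the subdivided cube. Give its cells the grades $t_j(\gamma)$, or $t_j'(\gamma)$, and give all other cells the grade $c_0$. The two resulting functions differ by at most $\|t_j-t_j'\|_\infty$. Their modules are $M_{j-1}$ and $M_j$, set to zero at grades $\ge c_0$. This leaves $M$ and $N$ unchanged, so summing along the chain proves the theorem. ∎

## 7. Failure of Optimality

This section proves the negative parts of Theorems 1.1 and 1.2 and of Corollary 1.3.

### 7.1 Degree Zero

Let $\lambda(L)$ be the infimum of the scales $b\ge0$ for which $\dim L_{(a,b)}=1$ for all sufficiently large $a$. This is the scale at which the full offset or complex becomes connected.

If two data sets are at distance less than $\epsilon$, connectivity of one at scale $b$ implies connectivity of the other at scale $b+\epsilon$. This holds for offsets, Čech complexes and Rips complexes, by replacing points with nearby or corresponding points. Thus $|\lambda(L)-\lambda(L')|$ is a stable pseudometric.

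Take a unit vector $e$ and the sets $\{-e,e\}$ and $\{0\}$, with all labels zero. Their values of $\lambda$ are $1$ and $0$. Their modules differ by a summand supported in $0\le b<1$, so $d_I\le\frac12$. Hence $d_I$ is not optimal.

### 7.2 Test Modules

**Lemma 7.1.** *Let $M,N$ be degree-$i$ modules of data sets in $Y$, with $d_I(M,N)\le1$. Suppose that no finite labelled set has a module at distance less than $1$ from both. Then $d_I$ is not optimal, either for all data sets or for finite ones.*

*Proof.* By approximation, no labelled set has such a module. Put
$$\Phi(L)=(1-d_I(L,M))_+-(1-d_I(L,N))_+.$$
If $d_H(P,Q)<\epsilon$, consider the labelled sets
$$P_s=\{(1-s)x+sy:x\in P,\ y\in Q,\ \|x-y\|\le\epsilon\},\qquad0\le s\le1.$$
They form an $\epsilon$-Lipschitz path from $P$ to $Q$. Along it, the two terms defining $\Phi$ are $\epsilon$-Lipschitz and are never both positive. Their difference is therefore $\epsilon$-Lipschitz.

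So $|\Phi(L)-\Phi(L')|$ is stable, and its value on $M,N$ is $2$. Approximating $M,N$ by modules of finite data sets proves the last assertion. ∎

Let $V$ be a finite-dimensional vector space. For a subspace $S$ and integers $-1\le u\le v\le3$, let $\langle S;u,v\rangle$ be the filtration of $V$ that equals $0$ before $u$, equals $S$ on $[u,v)$, and equals $V$ from $v$ on.

Given a list $F_1,\dots,F_\kappa$ of such filtrations and a large $B$, put
$$\beta=B-100(\kappa+1),\qquad b_j=B-100j.$$
Define $F(a,b)=0$ for $a<100$. For $a\ge100$, define
$$F(a,b)=F_j(b-b_j),\qquad j=\min(\kappa,\lfloor a/100\rfloor).$$
This family of subspaces increases with $(a,b)$. If $n\ge2$, use the least coordinate of $a$ in this definition, and read a scalar $a$ below as $(a,\dots,a)$.

Let $\operatorname{Sub}(F)$ and $\operatorname{Quot}(F)$ equal $F(a,b)$ and $V/F(a,b)$, respectively, when $a\ge0$ and $\beta\le b<B$. Let them vanish elsewhere. Suppose two lists satisfy
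$$F_j(s)\subset F'_j(s+1),\qquad F'_j(s)\subset F_j(s+1)\qquad\text{for all }j,s.\tag{2}$$
Then the identity of $V$ induces $1$-interleavings between the corresponding modules.

The next lemma recovers subspaces exactly from any nearby module.

**Lemma 7.2.** *Let $\epsilon<1$. Call $c=(100j+x,b_j+s)$ a test grade if $10\le x\le20$, $s\in\{0,1,2\}$, and $F_j$ is constant on $(s-1,s+1)$.*

1. *If $L$ is $\epsilon$-interleaved with $\operatorname{Quot}(F)$, put $q=(50,\beta+50)$ and $W=L_q/\ker(L_q\to L_{q+2})$. There is an isomorphism $V\to W$ taking $F_j(s)$ to $\ker(W\to L_c)$ for every test grade $c$.*
2. *If $L$ is $\epsilon$-interleaved with $\operatorname{Sub}(F)$, put $q=(100(\kappa+1),B-50)$ and $W=\operatorname{im}(L_{q-2}\to L_q)$. Then $W\to L_{q+2}$ is injective. There is an isomorphism $W\to V$ taking $\operatorname{im}(L_c\to L_q)$ to $F_j(s)$ for every test grade $c$.*

*Proof.* In each case the test module $M$ is constantly $V$ between $q-3$ and $q+3$. The map defining $W$ factors through one of these copies of $V$, so $\dim W\le\dim V$.

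In the first case, the interleaving gives $V=M_{q-\epsilon}\to W$. This is injective, since its composite with $W\to L_{q+2}\to M_{q+2+\epsilon}$ is the identity. It is therefore an isomorphism. The preimage of $\ker(W\to L_c)$ lies between $F(c-\epsilon)$ and $F(c+\epsilon)$, and both equal $F_j(s)$.

In the second case, the interleaving gives $W\to M_{q+\epsilon}=V$. This is surjective, since $M_{q-2-\epsilon}$ maps through $W$ onto $V$. It is therefore an isomorphism. It factors through $L_{q+2}$, which proves the injectivity statement. The image of $L_c$ again lies between $F(c-\epsilon)$ and $F(c+\epsilon)$. ∎

### 7.3 Degree $m-1$

Let $m\ge2$, with any norm. In $V=k^3$, consider the standard basis $e_1,e_2,e_3$ and the basis
$$f_1=e_1+e_2+e_3,\qquad f_2=e_1+e_2,\qquad f_3=e_1+e_3.$$
Take the following lists, in which vectors stand for their span.

| $j$ | $F_j$ | $F'_j$ |
|---|---|---|
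| 1 | $\langle e_2;0,2\rangle$ | $\langle f_1,f_3;1,3\rangle$ |
| 2 | $\langle e_3;0,2\rangle$ | $\langle f_1,f_2;1,3\rangle$ |
| 3 | $\langle e_1,e_3;1,3\rangle$ | $\langle f_3;0,2\rangle$ |
| 4 | $\langle e_1,e_2;1,3\rangle$ | $\langle f_2;0,2\rangle$ |

In each row the line lies in the plane, so (2) holds. Put $M=\operatorname{Quot}(F)$ and $N=\operatorname{Quot}(F')$.

To realize $M$, take the $(m-2)$-skeleton of a row of three cubes in $\mathbb R^{m-1}$. Fill the $j$-th cube at the grades where $e_j\in F(a,b)$, and apply Corollary 5.2. Using the basis $f_j$ realizes $N$.

Suppose $L=L_{m-1}(P)$ is at distance less than $1$ from both, with $P$ a finite labelled set. By Alexander duality, $L_c$ is the space of locally constant $k$-valued functions on $\mathbb R^m\setminus O(P)_c$ that vanish on the unbounded component. The transition maps are restrictions.

Thus $L_q$ has a basis indexed by the bounded components. Every $\ker(L_q\to L_c)$ is spanned by the components contained in $O(P)_c$. The three-dimensional space $W$ of Lemma 7.2(1) inherits a basis in which every $\ker(W\to L_c)$, for $c\ge q+2$, is a coordinate subspace.

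Let $\lambda_j\subset\Pi_j$ be these kernels at $(100j+10,b_j+1)$ and $(100j+10,b_j+2)$. Applying Lemma 7.2(1) to $M$ and to $N$ shows that each $\lambda_j$ is a line, and gives
$$\lambda_1\ne\lambda_2,\quad\lambda_1\not\subset\Pi_3,\quad\lambda_2\not\subset\Pi_4,\qquad
\lambda_3\ne\lambda_4,\quad\lambda_4\not\subset\Pi_1,\quad\lambda_3\not\subset\Pi_2.$$
So $\lambda_1,\dots,\lambda_4$ are four distinct coordinate lines in a three-dimensional space. This is impossible. By Lemma 7.1, $d_I$ is not optimal. ∎

### 7.4 Degree One for Strictly Convex Norms

Call a vector **sparse**, relative to a basis, if it has at most two nonzero coordinates.

**Lemma 7.3.** *Over a prime field, there are no vectors $u_1,\dots,u_5$ such that their sum is zero, any four are independent, and all $u_j$ and all $u_j+u_l$ with $j\ne l$ are sparse.*

*Proof.* Suppose they exist. Their supports cannot all be singletons, so say $u_1$ has support $\{1,2\}$. If $u_j$ has a nonzero coordinate outside this set, sparsity of $u_1+u_j$ forces its other coordinate to cancel one of those of $u_1$.

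The span has dimension four, so two different outside coordinates $x,y$ occur. After relabelling, $u_2$ has support $\{1,x\}$ and $u_3$ involves $y$. Comparing $u_3$ with both $u_1$ and $u_2$ shows that its support is $\{1,y\}$. The first coordinates of these three vectors are nonzero and cancel in pairs. Hence $k=\mathbb F_2$.

If $u_4$ or $u_5$ had first coordinate zero, its support would have to contain $2$, $x$ and $y$. So all five first coordinates equal $1$, contradicting the vanishing of the sum. ∎

Now let $m\ge2$, and let the norm be strictly convex, as $\ell^p$ is for $1<p<\infty$. Let $V\subset k^5$ consist of the vectors with coordinate sum zero. Put $v_j=e_j-e_{j+1}$, with indices modulo $5$. Consider the fifteen lines in the three families
$$kv_j,\qquad k(v_j+v_{j+1}),\qquad k(v_j+v_{j+2}).$$
We index two lists by these lines. The list $F$ assigns $\langle\lambda;-1,1\rangle$ to each line $\lambda$ in the first two families, and $\langle0;0,0\rangle$ to the others. The list $F'$ does the same with the first and third families. Condition (2) holds. Put $M=\operatorname{Sub}(F)$ and $N=\operatorname{Sub}(F')$.

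Each line used in $F$ is spanned by some $e_j-e_l$. Hence $F(a,b)$ is $\widetilde H_0$ of an increasing family of subsets of five points, and Corollary 5.2 realizes $M$. The automorphism $v_j\mapsto v_{2j}$ carries the first two families to the first and third, so $N$ is realized too.

Put $b^-=\beta-2$ and $b^+=B+2$. No three points of the unit ball are pairwise at distance $2$. By compactness, there is $\theta<1$ such that any three contain a pair at distance at most $2\theta$. Choose $B$ so large that $\theta b^+\le b^-$. Then every Čech triangle at scale at most $b^+$ has an edge already present at scale $b^-$.

Suppose $L$ is at distance less than $1$ from both $M$ and $N$, and is $H_1$ of the Čech filtration $C$ of a finite labelled set. Since $M$ vanishes for $b<\beta$ and for $b\ge B$, the maps
$$L_{(a,b^-)}\to L_{(a+2,\beta)},\qquad L_{(a,B)}\to L_{(a+2,b^+)}\tag{3}$$
are zero.

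Lemma 7.2(2) gives two isomorphisms $W\to V$. They differ by an automorphism fixing all five lines $kv_j$, which must be a scalar. We may therefore identify $W$ with $V$ so that each of the fifteen lines is the image of $L_c$ at its test grades with $s=0$.

For $c=(a,b)$ with $b^-\le b\le b^+$, put $\mathcal R_c=H_1(C_{(a,b)},C_{(a,b^-)})$. There is a natural exact sequence
$$L_{(a,b^-)}\longrightarrow L_c\xrightarrow{\ \iota\ }\mathcal R_c\xrightarrow{\ \partial\ }H_0(C_{(a,b^-)}).$$
The space $\mathcal R_c$ is generated by the edges absent at scale $b^-$. Each triangle contains at most two of them, so the defining relations have the form $e=0$ or $e=\pm e'$.

Thus $\mathcal R_c$ has a basis of edge classes in which every edge represents zero or a basis vector up to sign. Transition maps send basis vectors to zero or to basis vectors up to sign. They therefore preserve sparsity, and their kernels are spanned by sparse vectors.

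The map $\iota$ is injective on $W$. Indeed, an element of its kernel dies in $L_{q+2}$ by exactness and (3), whereas $W\to L_{q+2}$ is injective.

Let $\lambda$ be the line with index $j$, and put
$$c=(100j+10,b_j),\qquad c'=(100j+12,b_j),\qquad c^+=(100j+12,b^+).$$
Both $L_c$ and $L_{c'}$ have image $\lambda$ in $L_q$. Let $S=\ker(\mathcal R_{c'}\to\mathcal R_{c^+})$. By (3), $L_c$ maps into $S$, so the image of $S$ in $\mathcal R_q$ contains $\iota(\lambda)$.

Conversely, $\partial$ on $\mathcal R_{c'}$ factors through $\mathcal R_{c^+}$. Hence $S\subset\iota(L_{c'})$, and the image of $S$ in $\mathcal R_q$ is exactly $\iota(\lambda)$. Since $S$ is spanned by sparse vectors, so is this line.

The vectors $\iota(v_1),\dots,\iota(v_5)$ now contradict Lemma 7.3. By Lemma 7.1, $d_I$ is not optimal. This completes the proofs of the results in Section 1.2. ∎

## 8. Discussion of Future Work

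The proofs for $i=0$, for $i=m-1$ and for $2\le i\le m-2$ work with every norm. The following questions remain open here.

1. For $n\ge2$, what happens when $(m,i)=(3,1)$ and $p\in\{1,\infty\}$, or when $(m,i)=(4,2)$ and $p<\infty$? The arguments above settle the other values of $p$ for these two pairs. The difficulty is that Lemma 4.3 uses only two parameters.
2. For $p<\infty$, do the positive statements of Theorem 1.1 hold for finite data sets? Our lifts use infinite sets in these cases, and sampling them can introduce short-lived homology.
3. Where $d_I$ is not optimal, what is the largest stable pseudometric? Our examples show that it can be at least twice $d_I$.
4. Does Theorem 1.4 hold for $m=i+2$?
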